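\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{oq}{Open Question}

\newcommand{\dist}{\text{dist}}
\newcommand{\Oish}{\widetilde{O}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DSP}{\textsc{MaxDSP}}
\newcommand{\Circ}{\mathcal{C}}

\title{Disjoint Shortest Paths with Congestion $c$:\\ The Approximation Threshold is $n^{1/(2c)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{maximum disjoint shortest paths problem with congestion $c$}, we are given an undirected $n$-node graph and a list of node pairs. The goal is to connect as many pairs as possible by shortest paths, using each node at most $c$ times.

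For $c=1$, Bentert, Fomin, and Golovach [STACS '25] showed that the best approximation ratio achievable in polynomial time is essentially $n^{1/2}$. For $c \ge 2$, randomized rounding gives $O(n^{1/(c+1)})$, and no matching lower bound was known. When the paths need not be shortest, constant congestion famously allows a polylogarithmic ratio. How much does congestion help when they must be shortest?

We answer this question for every constant $c\ge 2$. We give a randomized $n^{1/(2c)+\eps}$-approximation for undirected graphs with arbitrary positive weights, improving polynomially on randomized rounding. We also show that no $n^{1/(2c)-\eps}$-approximation exists unless $\mathsf{NP} \subseteq \mathsf{BPP}$, even in unweighted planar graphs of bounded degree. The same exponent governs the integrality gap of the flow relaxation. In particular, the threshold for congestion $2$ is $n^{1/4}$.
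\end{abstract}

\section{Introduction}

Routing problems ask us to connect given pairs of nodes without overloading any part of a network. Often the routes are also required to be shortest paths. Eilam-Tzoreff \cite{ET98} introduced this version of the disjoint paths problem, and we study its optimization form.

\begin{definition}[Disjoint Shortest Paths with Congestion]
An instance of $\DSP_c$ is an undirected $n$-node graph $G$ with positive edge weights, together with pairs $(s_1,t_1),\dots,(s_k,t_k)$, where $s_i \ne t_i$. A solution is a set $I \subseteq [k]$ and paths $\{\pi_i\}_{i \in I}$ such that:
\begin{itemize}
\item Each $\pi_i$ is a shortest $s_i \leadsto t_i$ path in $G$.
\item Each node lies on at most $c$ of the paths.
\end{itemize}
The objective is to maximize $|I|$. Approximation ratios are measured against the optimum for the same $c$.
\end{definition}

The problem has a natural \emph{flow relaxation}: each pair sends at most one unit of flow along its shortest paths, each node carries at most $c$ units, and the total flow is maximized.

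Following work of Chitnis, Thomas, and Wirth \cite{CTW24}, the approximability of the case $c=1$ was determined by Bentert, Fomin, and Golovach.

\begin{theorem}[\cite{BFG25}]
The threshold for $c=1$ is $n^{1/2}$. That is, $\DSP_1$ has an $O(n^{1/2})$-approximation, and for every $\eps>0$ it is NP-hard to approximate within $n^{1/2-\eps}$.
\end{theorem}

The hard instances behind this theorem are built from pairwise crossings, which become harmless once a node may be used twice. The standard algorithm for larger $c$ samples paths from an optimal flow at a reduced rate and then discards paths through overloaded nodes. It works for any family of allowed paths over which the relaxation can be solved.

\begin{theorem}[Randomized rounding; see \cite{RT87,Sri99,BS00}]
For every constant $c$, $\DSP_c$ has an $O(n^{1/(c+1)})$-approximation.
\end{theorem}

To our knowledge, this was the best ratio known for every $c \ge 2$. Related problems give conflicting hints about the truth. If the paths need not be shortest, then undirected graphs admit \emph{polylogarithmic} approximations with constant congestion, on edges \cite{CL16} or on nodes \cite{CE13}. In directed graphs, routing with congestion $c$ is hard to approximate within $n^{\Omega(1/c)}$ \cite{CGKT07}. Is the right ratio for undirected shortest paths polylogarithmic, is it $n^{1/(c+1)}$, or does it lie in between?

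\subsection{Our Results}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cccc}
 & $c=2$ & $c=3$ & $c=4$ & general $c \ge 2$\\ \hline
Randomized rounding & $n^{1/3}$ & $n^{1/4}$ & $n^{1/5}$ & $n^{1/(c+1)}$\\
New algorithm & $n^{1/4+\eps}$ & $n^{1/6+\eps}$ & $n^{1/8+\eps}$ & $n^{1/(2c)+\eps}$\\
New hardness & $n^{1/4-\eps}$ & $n^{1/6-\eps}$ & $n^{1/8-\eps}$ & $n^{1/(2c)-\eps}$
\end{tabular}
\caption{\label{tab:results} Approximation ratios for $\DSP_c$ in undirected graphs.}
\end{table}

We determine the exponent for every constant $c$; see Table \ref{tab:results}. The first half of the answer is an algorithm.

\begin{theorem}[New]\label{thm:upper}
Randomized rounding is \textbf{polynomially suboptimal}. For all constants $c \ge 2$ and $\eps>0$, there is a randomized polynomial-time $O(n^{1/(2c)+\eps})$-approximation for $\DSP_c$. The guarantee holds relative to the flow relaxation.
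\end{theorem}

The second half shows that the exponent cannot be lowered, even on very restricted inputs.

\begin{theorem}[New]\label{thm:lower}
The exponent $1/(2c)$ is \textbf{optimal}. For all constants $c \ge 2$ and $\eps>0$, there is no randomized polynomial-time $n^{1/(2c)-\eps}$-approximation for $\DSP_c$ unless $\mathsf{NP} \subseteq \mathsf{BPP}$. Unconditionally, the flow relaxation has integrality gap at least $n^{1/(2c)-\eps}$ for infinitely many $n$. Both statements hold for unweighted planar graphs of maximum degree at most $2c+2$ in which every given pair has a unique shortest path.
\end{theorem}

\subsection{Other Related Work and Open Questions}

Much of the work on disjoint shortest paths concerns exact algorithms for a few pairs. Lochet \cite{Loc21} gave a polynomial-time algorithm for undirected graphs and any fixed $k$. The decision problem with congestion was studied by Amiri and Wargalla \cite{AW20} and by Akmal and Wein \cite{AW23}. Reductions from independent set to path packing go back at least to Guruswami, Khanna, Rajaraman, Shepherd, and Yannakakis \cite{GKRSY03}, and ours has the same general outline.

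Our algorithm uses the fact that two shortest paths in an undirected graph can exchange their subpaths between any two common nodes. In a directed graph this fails when the paths meet in opposite orders, and we do not treat that case.

\begin{oq}
What is the approximation threshold of $\DSP_c$ in general directed graphs?
\end{oq}

It would also be interesting to remove the $n^{\eps}$ factor from our ratio.

\begin{oq}
Does $\DSP_c$ have an $\Oish(n^{1/(2c)})$-approximation in undirected graphs?
\end{oq}

\section{Technical Overview}

\subsection{Recap of Prior Work}

Suppose the flow relaxation has value about $K$. Sampling from the flow gives $K$ paths with logarithmic congestion. Call a set of $c+1$ paths with a common node a \emph{conflict}. If there are $M\ge K$ conflicts, then subsampling and deletion produce a feasible solution at a loss of $O((M/K)^{1/c})$. Randomized rounding uses the bound $M = \Oish(n)$, and balances the resulting loss against the loss of $K$ from routing a single pair.

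A second bound on $M$ is suggested by the work of Coppersmith and Elkin on distance preservers \cite{CE06}. If shortest paths are unique, then any two of them merge and separate at most once. So there are only $O(K^2)$ branching events, and $M=\Oish(K^2)$. The loss is then about
$$\min\{K,\ n/K\}^{1/c} \le n^{1/(2c)}.$$
Our two tasks are to show that this loss is unavoidable, and to achieve it when shortest paths are far from unique.

\subsection{Forcing Conflicts}

For the lower bound we draw $K$ curves in the plane, any two of which cross at most once. If length is measured by counting crossings, then the curves become unique shortest paths in an unweighted planar graph on $O(K^2)$ nodes. We need every set of slightly more than $K^{1-1/c}$ curves to contain $c+1$ concurrent ones, although no $c+2$ curves are concurrent. For straight lines and $c=2$, this is essentially the dual of a problem of Erd\H{o}s; see \cite{Fur91,BS18,RN26}. We take advantage of the freedom to bend the lines.

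We use two ideas from the hopset lower bound of Bodwin and Hoppenworth \cite{BH23}. First, paths with nearby directions travel together, for a time inversely proportional to the difference in their directions. Second, independent random shifts break the symmetry of the construction. In our setting, lines that are close in both position and slope form a \emph{bundle}. When several bundles cross, each one receives a fresh random shift, which gives any transversal of them a chance to become concurrent. The shifts preserve the order within each bundle, so no pair crosses twice. A solution might try to avoid conflicts by using only nearly parallel lines, so we place such crossings at every scale of slopes.

\subsection{Breaking Ties with Low Congestion}

The usual way to make shortest paths unique is to perturb the weights. That is useless here, since it may send all $K$ paths through one node. We need to break ties so that there are few conflicts \emph{and} the congestion remains small.

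The starting point is that a flow on shortest paths behaves locally like a single-commodity flow with about $K^2$ side constraints. After a suitable orientation of the edges, subpath exchanges span all but about $K^2$ dimensions of the circulation space. As in the rank arguments of Beck and Fiala \cite{BF81}, an extreme point is therefore integral except on a few \emph{chains}. Its integral part has almost no branching.

Unfortunately, a single chain can zigzag through most of the graph, like the sawtooth cycles that arise for confluent flows \cite{CKL07}. So we cut the chains into pieces and round the pieces separately with a second linear program. This slightly violates flow conservation, which we repair inside well-connected clusters. In clusters with very few boundary edges we attempt no repair. Only a few paths can enter such a cluster, so it creates few conflicts no matter what happens inside it. One round of this process shrinks the graph by a polynomial factor, and constantly many rounds suffice.

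\section{Preliminaries}

Our conventions are as follows.
\begin{itemize}
\item We write $[x]=\{1,\dots,x\}$, and $\alpha(\Gamma)$ for the independence number of a graph $\Gamma$. Graphs may have parallel edges.
\item A \emph{geodesic} is a shortest path with at least one edge. Families of geodesics may contain repeats. The \emph{congestion} of a family is the largest number of its members through one node.
\item A \emph{rerouting} of $(\pi_1,\dots,\pi_K)$ is a family of geodesics $(\pi'_1,\dots,\pi'_K)$ in which $\pi'_i$ has the same endpoints as $\pi_i$. Weights are positive, so any walk of minimum length between its endpoints is a simple path.
\item The notation $\Oish(\cdot)$ hides factors $\log^{O(1)} n$. Hidden constants may depend on $c$ and $\eps$, and $n$ is assumed to be sufficiently large.
\end{itemize}

We use three results from the literature.

\begin{theorem}[\cite{Has99,Zuc07}]\label{thm:is}
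For every $\eta>0$, it is NP-hard to distinguish $N$-node graphs with $\alpha \ge N^{1-\eta}$ from those with $\alpha \le N^{\eta}$.
\end{theorem}

\begin{theorem}[\cite{GVY96}]\label{thm:gvy}
Given a graph and $p \ge 2$ node pairs, one can find in polynomial time $O(\Lambda \log p)$ edges whose deletion separates every pair. Here $\Lambda$ is the least total length of a nonnegative length function on the edges under which every pair is at distance at least $1$.
\end{theorem}

\begin{theorem}[\cite{LR99}]\label{thm:lr}
Given a graph on node set $U$ and $\kappa>0$, one can find in polynomial time either a multicommodity flow of edge congestion at most $\kappa$ that sends $1/|U|$ units between each ordered pair of nodes, or a nonempty set $S$ with $|S| \le |U|/2$ and $O(|S| \log |U|/\kappa)$ edges to $U \setminus S$.
\end{theorem}

\section{Hardness of Approximation}

This section proves Theorem \ref{thm:lower}. Fix constants $c \ge 2$ and $m \ge 5$, let $D$ be a large multiple of $m$, and set
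$$\lambda := 2^D, \qquad q := \lambda^m, \qquad W := \lambda^{2c+9} q^{c-1}, \qquad K := qW.$$
The reduction is described by the following lemma.

\begin{lemma}\label{lem:construction}
Given a $q$-node graph $\Gamma$, one can construct in randomized polynomial time an unweighted planar graph $G$, with at most $2K^2$ nodes and maximum degree at most $2c+2$, and a set $\Pi$ of $K$ paths in $G$. Each path is labeled by a node of $\Gamma$, each label is used $W$ times, and:
\begin{itemize}
\item Every path in $\Pi$ is the only shortest path between its endpoints.
\item Every node lies on at most $c+1$ paths of $\Pi$. If it lies on exactly $c+1$, then two of them have labels that are adjacent in $\Gamma$.
\item If $\alpha(\Gamma) \le \lambda^{1/m}$, then with probability $1-o(1)$, every set of $\lambda^3 W$ paths of $\Pi$ includes $c+1$ paths with a common node.
\end{itemize}
\end{lemma}

\subsection{Proving Theorem \ref{thm:lower} using Lemma \ref{lem:construction}}

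Take a graph from Theorem \ref{thm:is} with $\eta = 1/m^2$. Add nodes adjacent to everything until the number of nodes is a power of $2^{m^2}$. This preserves $\alpha$ and increases the number of nodes by at most a constant factor. We obtain a $q$-node graph $\Gamma$ for which it is hard to distinguish $\alpha(\Gamma) \ge q/\lambda$ from $\alpha(\Gamma) \le \lambda^{1/m}$.

Apply Lemma \ref{lem:construction}, and use the endpoints of the paths in $\Pi$ as the pairs. By the first property, a solution is a subset of $\Pi$ with congestion at most $c$. If $\alpha(\Gamma) \ge q/\lambda$, then by the second property, the paths labeled by a maximum independent set form a solution of size at least $\lambda^{m-1}W$. If $\alpha(\Gamma) \le \lambda^{1/m}$, then with probability $1-o(1)$ every solution has size less than $\lambda^3 W$. The gap is $\lambda^{m-4}$, while
$$n \le 2K^2 = 2\lambda^{2cm+4c+18}.$$
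If $m$ is large enough in terms of $c$ and $\eps$, the gap exceeds $n^{1/(2c)-\eps}$.

For the integrality gap, let $\Gamma$ be complete. Sending $c/(c+1)$ units along every path is a feasible flow of value at least $qW/2$. With positive probability the integral optimum is less than $\lambda^3W$, so the gap is again at least $\lambda^{m-4}$.

\subsection{Constructing the Curves}

Let $B := 2^m$, $\beta := 2B$, and $r := 2D/m$. Put $b := B^r = \lambda^2$ and $W_j := W/\beta^j$. Since $\beta^D = \lambda q$ divides $W$, the numbers $W_0,\dots,W_D$ are integers.

\paragraph{Lines.}
\begin{itemize}
\item The \emph{slopes} are the $B^D=q$ numbers $\sum_{i=1}^D d_i \beta^{-i}$ with digits $d_i \in \{0,\dots,B-1\}$. We identify them with the nodes of $\Gamma$.
\item A \emph{level-$j$ class} is the set of slopes with given first $j$ digits. Summing a geometric series shows that
\begin{equation}\label{eq:slopes}
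\begin{aligned}
|\theta - \theta'| &< \beta^{-j}/2 && \text{if $\theta,\theta'$ are in the same level-$j$ class,}\\
|\theta - \theta'| &> \beta^{-j}/2 && \text{otherwise.}
\end{aligned}
\end{equation}
The classes of each level are intervals in the order of slopes, and we order them accordingly.
\item A \emph{line} is a pair $(u,\theta)$, where $u \in [W]$ and $\theta$ is a slope. There are $K$ lines. The \emph{label} of this line is $\theta$. At time $\tau$, its \emph{height} is $u+\theta\tau$ and its \emph{cell} is $\lfloor u + \theta \tau \rfloor$. Two lines with the same slope never share a cell.
\end{itemize}

\paragraph{Stations.}
\begin{itemize}
\item For $r \le j \le D$, the \emph{level-$j$ stations} are the $W_j$ times $8jW + 4\beta^j x$ with $x \in \{0,\dots,W_j-1\}$. All stations lie in $[0,12DW]$, and a level-$j$ station is at distance at least $4\beta^j$ from every other station.
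\item At a level-$j$ station, a \emph{bundle} consists of the lines with a given cell and a given level-$j$ class. It has at most $h_j := B^{D-j}$ lines. We give them \emph{ranks} $1,2,\dots$ in order of increasing height, breaking ties by increasing slope.
\item At a level-$j$ station, a \emph{block} consists of the lines with a given cell and a given level-$(j-r)$ class. It is the union of $b$ bundles, some of which may be empty.
\item The \emph{entry order} of a station lists all lines from bottom to top: first by increasing cell, then by \emph{decreasing} level-$j$ class, and then by increasing rank. Each block is contiguous in this order. The \emph{exit order} is obtained by reversing the order of the bundles within each block, keeping the order inside each bundle.
\end{itemize}

\begin{prop}\label{prop:once}
List the entry and exit orders of all stations chronologically. Along this list, any two lines change their relative position at most once.
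\end{prop}
\begin{proof}
Let $P,P'$ have slopes $\theta \ge \theta'$, and let $g(\tau)$ be the height of $P$ minus the height of $P'$. The function $g$ is nondecreasing. At a station where the lines are in different cells or in the same bundle, both orders put $P$ above $P'$ exactly when $g(\tau) \ge 0$. If every station is of this kind, we are done.

Otherwise, at some level-$j$ station $\tau$ the lines share a cell and have different level-$j$ classes. Then $|g(\tau)|<1$. By (\ref{eq:slopes}) and the spacing of the stations, $g<-1$ at all earlier stations and $g>1$ at all later ones. So $P$ is below $P'$ up to and including the entry order of $\tau$, and above $P'$ at all later stations.
\end{proof}

\paragraph{Curves.}
We turn the lines into curves that run from left to right across a vertical strip and pass through the listed orders in turn. Between two stations, we move from one order to the next by adjacent transpositions, crossing each inverted pair once. At a level-$j$ station, each block is drawn independently as follows, where $h=h_j$.
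\begin{itemize}
\item Choose $c+1$ of the $b$ bundles uniformly at random, and call them $A_0,\dots,A_c$ in increasing order of class. Choose independent uniform \emph{shifts} $\sigma_0,\dots,\sigma_c \in [(c+2)h]$.
\item In an auxiliary plane, draw the member of $A_a$ with rank $\rho$ as the straight line $y = ax+\rho+\sigma_a$. A point is \emph{marked} if it lies on one member of each of $A_0,\dots,A_c$ and two of these members have adjacent labels.
\item Draw each remaining bundle as a family of parallel straight lines that avoid the marked points. Do this so that slopes increase with the class throughout the block, and intercepts increase with the rank. The drawing has the entry order on the far left and the exit order on the far right.
\item Perturb the drawing in a small disc around each unmarked point that lies on three or more lines, so that these lines cross two at a time. Insert the result in place of the block.
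\end{itemize}
By Proposition \ref{prop:once}, any two curves meet at most once, and they cross where they meet. Each marked point lies on exactly $c+1$ curves, and every other point lies on at most $2 \le c$ curves.

\begin{prop}\label{prop:meet}
Fix $c+1$ lines from distinct bundles of one block at a level-$j$ station, two of which have adjacent labels. Their curves have a common point with probability at least $\gamma\, b^{-(c+1)} h_j^{1-c}$, where $\gamma := (c+2)^{-(c+1)}$. This bound uses only the random choices for that block.
\end{prop}
\begin{proof}
Their bundles are chosen with probability at least $b^{-(c+1)}$. Let their ranks be $\rho_0,\dots,\rho_c$. For integers $x \in [h]$ and $(c+1)h < y \le (c+2)h$, the shifts $\sigma_a = y-ax-\rho_a$ lie in $[(c+2)h]$ and make $(x,y)$ a marked point on all $c+1$ lines. This gives $h^2$ distinct shift vectors, out of $((c+2)h)^{c+1}$.
\end{proof}

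\subsection{The Curves are Unique Shortest Paths}

We measure length by counting crossings, as in Crofton's formula. Start with the plane graph whose nodes are the crossings and endpoints of the curves, and whose edges are the curve segments between them. For a node $v$, let $\operatorname{sg}(v) \in \{-1,0,1\}^K$ record whether $v$ is below, on, or above each curve. Subdivide each edge $uv$ into a path of
$$\max\{1,\ \|\operatorname{sg}(u)-\operatorname{sg}(v)\|_1\}$$
edges. Let $G$ be the resulting unweighted planar graph, and let $\Pi$ be the paths traced by the curves.

\begin{lemma}[Unique shortest paths]\label{lem:unique}
Each $\pi \in \Pi$ has at most $2K$ nodes and is the only shortest path between its endpoints $s,t$.
\end{lemma}
\begin{proof}
If the curve of $\pi$ crosses no other, then $\pi$ is an isolated edge. Otherwise, of any two consecutive original nodes on it, one lies on a second curve that misses the other, so their sign vectors differ. Every coordinate of $\operatorname{sg}$ is monotone along the curve. Hence $\pi$ has length $\|\operatorname{sg}(s)-\operatorname{sg}(t)\|_1 \le 2(K-1)$.

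By the triangle inequality, every $s \leadsto t$ path is at least this long, and equality forces every coordinate to be monotone along the path. The coordinate belonging to $\pi$ is $0$ at both $s$ and $t$. So every original node of a shortest path lies on $\pi$. No other curve contains two points of $\pi$, and therefore the path is $\pi$.
\end{proof}

\subsection{Intersection Properties of Large Sets of Curves}

We first pass to a scale at which a given set of lines is well spread out. For $0 \le i \le D$, partition $[W]$ into intervals of length $W_i$. A \emph{level-$i$ box} is the set of lines $(u,\theta)$ with $u$ in a given such interval and $\theta$ in a given level-$i$ class. Let $\mu_i := \lambda^3/2^i$; this is an integer that is at least $b$.

\begin{definition}[Critical Sets]
A set of lines is \emph{critical at level $i$} if it consists of exactly $\mu_iW_i$ lines from one level-$i$ box, and for every $l$ it has at most $\mu_lW_l$ lines in each level-$l$ box.
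\end{definition}

\begin{prop}\label{prop:critical}
Every set of $\lambda^3W$ lines contains a set that is critical at some level $i \le D-r$.
\end{prop}
\begin{proof}
Consider the subsets that, for some $i$, have at least $\mu_iW_i$ lines in some level-$i$ box. The whole set qualifies with $i=0$, and any inclusion-minimal such subset is critical. A level-$i$ box has only $B^{D-i}W_i$ lines, so $B^{D-i} \ge \mu_i \ge B^r$.
\end{proof}

\begin{lemma}[Many rich blocks]\label{lem:rich}
Let $S$ be critical at level $i \le D-r$, and let $j=i+r$. Call a block at a level-$j$ station \emph{rich} if $S$ meets more than $\lambda^{1/m}$ of its bundles. Then there are at least $W_iW_j/b$ rich blocks.
\end{lemma}
\begin{proof}
Fix $P=(u,\theta) \in S$. We count the pairs $(\tau,P')$ such that $\tau$ is a level-$j$ station and $P'=(u',\theta') \in S$ is in the bundle of $P$ at $\tau$. The choice $P'=P$ contributes $W_j$ pairs. Otherwise $\theta' \ne \theta$, and we let $l \in \{j,\dots,D-1\}$ be the last level at which $\theta$ and $\theta'$ share a class. We use both halves of (\ref{eq:slopes}).
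\begin{itemize}
\item The lines share a cell at a time $\tau \le 12DW$, so $|u-u'| < 1+6DW_l \le 7DW_l$. Thus $P'$ lies in one of at most $15D$ level-$l$ boxes. Since $S$ is critical, there are at most $15D\mu_lW_l$ choices of $P'$.
\item Since $|\theta-\theta'|>\beta^{-l-1}/2$, the heights are within $1$ of each other only during an interval of length less than $4\beta^{l+1}$. This interval contains at most $\beta^{l+1-j}$ level-$j$ stations.
\end{itemize}
As $W_l\beta^{l+1-j}=\beta W_j$, the number of pairs is at most
$$W_j + 15D\beta W_j\sum_{l \ge j} \mu_l \le 31D\beta\mu_jW_j.$$
Now let $X$ range over all bundles at all level-$j$ stations. We have
$$\sum_X |S \cap X| = W_j|S| \qquad\text{and}\qquad \sum_X |S \cap X|^2 \le 31D\beta\mu_jW_j|S|.$$
By the Cauchy--Schwarz inequality, the number of bundles that meet $S$ is at least
$$\frac{W_j|S|}{31D\beta\mu_j} = \frac{2^r}{31D\beta}\, W_iW_j = \frac{\lambda^{2/m}}{31D\beta}\, W_iW_j.$$

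The set $S$ lies in one level-$i$ class, and at any station its heights span less than $W_i+6DW_i$. So it meets at most $8DW_i$ blocks at each level-$j$ station. The blocks that are not rich therefore account for at most $8D\lambda^{1/m}W_iW_j$ of the bundles that meet $S$. Since $D=\log_2\lambda$ is large, at least $W_iW_j$ of these bundles lie in rich blocks. Each block has $b$ bundles, and the lemma follows.
\end{proof}

\subsection{Finishing the proof of Lemma \ref{lem:construction}}

The construction takes polynomial time. Lemma \ref{lem:unique} gives the size bound and the first property. The degree bound and the second property follow from the definition of marked points.

For the third property, suppose $\alpha(\Gamma) \le \lambda^{1/m}$. Fix a set $S$ that is critical at level $i \le D-r$, and let $j=i+r$. Note that critical sets and rich blocks do not depend on the random choices. Each rich block contains more than $\lambda^{1/m} \ge c+1$ lines of $S$ from distinct bundles. Their labels are distinct, so two are adjacent, and we can select $c+1$ lines to which Proposition \ref{prop:meet} applies. The blocks are drawn independently. By Lemma \ref{lem:rich}, the probability that no $c+1$ curves of $S$ are concurrent is at most
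$$\exp\left(-\gamma\, W_iW_j\, b^{-(c+2)}h_j^{1-c}\right).$$
We have $\beta^jh_j = 2^jq \le \lambda q$, and $h_j^{c-2} \le q^{c-2}$ because $c \ge 2$. Hence $W_jh_j^{1-c} \ge W/(\lambda q^{c-1}) = \lambda^{2c+8}$. Since $b^{c+2}=\lambda^{2c+4}$, the probability is at most $\exp(-\gamma\lambda^4W_i)$.

At most $K^{\lambda^3W_i} = \exp(O(D\lambda^3W_i))$ sets are critical at level $i$. A union bound over these sets and over $i$ shows that, with probability $1-o(1)$, all of them contain $c+1$ concurrent curves. Proposition \ref{prop:critical} completes the proof. \qed

\section{The Approximation Algorithm}

This section proves Theorem \ref{thm:upper}. Fix a constant $\delta>0$ and let $A := \lceil n^{\delta} \rceil$. The main step is the following tiebreaking lemma.

\begin{lemma}[Low-congestion tiebreaking]\label{lem:tiebreak}
Let $\Pi$ be a family of $K$ geodesics with congestion $\Oish(1)$ in an undirected graph on at most $n$ nodes. In expected polynomial time, one can find a rerouting of $\Pi$ and a collection of subsets of its paths, called \emph{groups}, such that:
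\begin{itemize}
\item The rerouting has congestion $\Oish(1)$.
\item There are $O(K^2A^9)$ groups, each of size $\Oish(A^5)$.
\item For every node, the paths through that node are contained in a single group.
\end{itemize}
\end{lemma}

\subsection{Proving Theorem \ref{thm:upper} using Lemma \ref{lem:tiebreak}}

The shortest $s_i \leadsto t_i$ paths are exactly the $s_i \leadsto t_i$ paths in the shortest path DAG of $s_i$. So we can solve the flow relaxation and decompose it into paths in polynomial time. Let $\Lambda$ be its value; we may assume $\Lambda \ge 1$. Independently for each pair, select at most one path, choosing each path with probability equal to its flow. By Chernoff bounds, with constant probability we obtain a family $\Pi$ of $K \ge \Lambda/2$ geodesics with congestion $O(\log n)$. We repeat until this happens.

Recall that a conflict is a set of $c+1$ paths with a common node. The family $\Pi$ has $\Oish(n)$ conflicts. The rerouting from Lemma \ref{lem:tiebreak} has $\Oish(K^2A^{9+5(c+1)})$ conflicts, since each one lies in a group. Keep the family with fewer conflicts, and let $M$ be their number. Then
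$$M/K = \Oish\left(A^{5c+14}\min\{n/K,\ K\}\right) = \Oish\left(A^{5c+14}n^{1/2}\right).$$
If $M \le K/2$ let $\rho=1$, and otherwise let $\rho = (K/2M)^{1/c}$. Retain each path independently with probability $\rho$, and then delete one path from each surviving conflict. The result is feasible, and its expected size is at least
$$\rho K - \rho^{c+1}M \ \ge\ \rho K/2 \ \ge\ \Lambda\big/\Oish\left(A^{12}n^{1/(2c)}\right).$$
Taking $\delta=\eps/13$ proves Theorem \ref{thm:upper}; repetition makes the guarantee hold with high probability.

\medskip
We prove Lemma \ref{lem:tiebreak} by recursion, and the next three subsections describe one round. Throughout them, $H=(V,E)$ is the union of the $K$ paths in $\Pi$, whose endpoints we call $(s_i,t_i)$. We write $N=|V|$, we let $C=\Oish(1)$ be the congestion of $\Pi$, and we let $\ell(e) \in [C]$ be the number of paths of $\Pi$ that use the edge $e$. All degrees in $H$ are at most $2C$. We assume that
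$$K^2A^9 \le N \le n.$$

\subsection{Orienting the Edges}

Two geodesics visit their common nodes in the same order or in opposite orders, since each geodesic embeds these nodes isometrically in $\rr$. Call a node \emph{singular} for a family of geodesics if it is an endpoint of a member, or the first or last common node of two members. A family of $f$ geodesics has at most $2f^2$ singular nodes.

A member that passes through a nonsingular node $v$ has two \emph{branches}, which lead from $v$ to its two endpoints. Two branches are \emph{parallel} if they share a node other than $v$.

\begin{prop}\label{prop:sides}
At a nonsingular node $v$, the incident edges used by the family split into two \emph{sides}. Every member through $v$ uses one edge from each side, and two branches are parallel if and only if they start on the same side.
\end{prop}
\begin{proof}
Two members through $v$ have common nodes both before and after $v$. So parallelism matches the two branches of one member with the two branches of the other. Branches that start with the same edge are parallel. It remains to show that parallelism is transitive.

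Suppose that $B_2$ is parallel to $B_1$ and $B_3$, but $B_1$ is not parallel to $B_3$. Let $B_4,B_5,B_6$ be the branches opposite to $B_1,B_2,B_3$. Then $B_i$ is parallel to $B_{i+1}$ for every $i$ modulo $6$. Choose $x_i \in B_i \cap B_{i+1}$ with $a_i := \dist(v,x_i)>0$, and fix $i$ minimizing $a_i$. Traveling along $B_i$ and then $B_{i+1}$ gives
$$\dist(x_{i-1},x_{i+1}) \le (a_{i-1}-a_i)+(a_{i+1}-a_i).$$
But $x_{i-1}$ and $x_{i+1}$ lie on the opposite branches $B_{i-1}$ and $B_{i+2}$ of one geodesic, so their distance is $a_{i-1}+a_{i+1}$. This is a contradiction.
\end{proof}

From now on, sides are defined with respect to $\Pi$. If we add more geodesics of $H$ to $\Pi$ and $v$ remains nonsingular, then its sides do not change, because $\Pi$ already uses every edge.

\begin{lemma}\label{lem:orient}
In polynomial time one can orient $H$ and find a set $Z$ of $\Oish(K^2)$ nodes, containing all singular nodes of $\Pi$, such that at every $v \notin Z$ the two sides are the incoming edges and the outgoing edges.
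\end{lemma}
\begin{proof}
A \emph{dart} is an edge together with a direction. We define an auxiliary graph $J$ whose nodes are the darts. At each nonsingular $v$, there are two ways to declare one side incoming and the other outgoing. Each way selects one dart for every edge at $v$, and we add a clique on these darts to $J$. Our goal is to cheaply separate every dart from its reverse in $J$. To apply Theorem \ref{thm:gvy} we exhibit a length function, which the algorithm does not need to compute.

\paragraph{The length function.}
Replace each edge $e$ by $\ell(e)$ copies. Let $\omega$ be uniformly random among the reroutings of $\Pi$ that use every copy exactly once. For a dart $a$, fix a copy of its edge. The \emph{type} of this copy is the index $i$ of the path of $\omega$ that uses it, together with a sign recording whether that path, traversed from $s_i$ to $t_i$, follows the direction of $a$. Let $\nu_a$ be the distribution of the type. By symmetry it does not depend on the copy.

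Give each edge $aa'$ of $J$ length equal to the total variation distance between $\nu_a$ and $\nu_{a'}$. All geodesics from $s_i$ that use a given edge traverse it in the same direction. So a dart and its reverse have distributions with disjoint supports, and their distance in $J$ is at least $1$.

\paragraph{The total length is small.}
Let $p_v$ be the probability that $v$ is singular for $\Pi \cup \omega$, so that $\sum_v p_v \le 8K^2$. We claim that every edge in the two cliques of $v$ has length at most $3p_v$.

First take two darts of one clique on the same side, with fixed copies $e,e'$. Consider the event that $e,e'$ belong to different paths of $\omega$, and that the branches starting with $e,e'$ share a node other than $v$. On this event, exchange the two subpaths from $v$ to the nearest such node. They have equal length, so the result is again a rerouting that uses every copy once. The exchange is an involution on the event, and it swaps the types of $e$ and $e'$. By Proposition \ref{prop:sides}, the event has probability at least $1-p_v$. So the two distributions are within distance $p_v$.

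Next, when $v$ is nonsingular for $\Pi\cup\omega$, the paths of $\omega$ match the copies on the incoming side with those on the outgoing side, and matched copies have the same type. So the averages of the distributions over the copies on the two sides are within distance $p_v$. Each distribution is within $p_v$ of the average on its own side, which proves the claim. The total length of $J$ is therefore $O(C^2K^2)$.

\paragraph{The orientation.}
Theorem \ref{thm:gvy} finds $\Oish(K^2)$ edges of $J$ that separate every dart from its reverse. Let $Z$ consist of the singular nodes of $\Pi$ and the nodes whose cliques contain one of these edges. Delete the edges of both cliques of every nonsingular node in $Z$. What remains of $J$ is invariant under reversing all darts, and no component contains both a dart and its reverse. So the components come in mirror pairs. Choosing one component from each pair gives the required orientation.
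\end{proof}

\subsection{Most Circulations are Feasible Directions}

Let $X \subseteq \rr^E$ be the convex hull of the edge load vectors of the reroutings of $\Pi$ in $H$. Loads count uses of an edge in either direction. Equivalently, $x \in X$ is a sum over $i$ of unit $s_i \leadsto t_i$ flows in the shortest path DAGs. So $X$ is a projection of a polytope with a polynomial-size description. We can therefore find vertices of the polytopes defined from $X$ below in polynomial time, by lexicographic optimization.

Let $\Circ \subseteq \rr^E$ be the space of (signed) circulations for the orientation of Lemma \ref{lem:orient}. Set $\Delta := K^2A^3$, and note that $|Z| \le \Delta$.

\begin{lemma}\label{lem:rank}
Let $x \in X$ satisfy $x(e) \ge 1/(2A)$ for all $e \in E$. Then there is a subspace $\Circ_x \subseteq \Circ$ of codimension at most $\Delta$ such that, for each $z \in \Circ_x$, we have $x \pm \eta z \in X$ for all sufficiently small $\eta>0$.
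\end{lemma}
\begin{proof}
Write $x$ as the expected load of $K$ random geodesics, one for each pair. If we draw $\lceil 2A\ln(2|E|)\rceil$ independent samples of each, then any given edge is missed with probability at most $1/(2|E|)$. So there is a family $\mathcal{Q}$ of $f=\Oish(KA)$ geodesics, each of positive probability, that covers $E$.

If $Q,Q' \in \mathcal{Q}$ share nodes $u$ and $v$, we call $\mathbf{1}_{Q[u,v]}-\mathbf{1}_{Q'[u,v]}$ an \emph{exchange vector}. We can move a little probability from $Q$ to the geodesic that uses $Q'[u,v]$ in place of $Q[u,v]$, or do the same with the roles reversed. Thus we may move from $x$ in both directions along any exchange vector. By convexity, the same holds for every vector in their span $S$. We take $\Circ_x := S \cap \Circ$.

\paragraph{$S$ is large.}
Form a graph from disjoint copies of the paths in $\mathcal{Q}$ by adding a \emph{link} between any two copies of the same node. Over $\mathbb{F}_2$, its cycle space maps onto the cycle space of $H$, by dropping the links and identifying the copies of each edge. Two links between the same two paths close a cycle, whose image is an exchange vector modulo $2$. By adding such cycles, we can make any element of the cycle space use only one designated link for each pair of paths. The elements of this special form make up a space of dimension at most $\binom{f}{2}$. The cycle space of $H$ has dimension $\dim\Circ$, so the exchange vectors have rank at least $\dim\Circ-f^2$ over $\mathbb{F}_2$. Their rank over $\rr$ is no smaller.

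\paragraph{$S$ nearly consists of circulations.}
Let $w \notin Z$ be nonsingular for $\Pi \cup \mathcal{Q}$. We check that every exchange vector is conserved at $w$. A subpath that passes through $w$ uses one edge from each side, and so one incoming and one outgoing edge. If instead $w \in \{u,v\}$, then the two subpaths lie on parallel branches. They start on the same side of $w$, and their contributions cancel.

Imposing conservation at the remaining nodes gives
$$\dim (S \cap \Circ) \ge \dim\Circ - f^2 - |Z| - 2(f+K)^2 \ge \dim\Circ - \Delta. \qedhere$$
\end{proof}

\subsection{Rounding the Flow}

Let $\kappa := N/(K^2A^7)$. We need the following standard decomposition, which is derived from Theorem \ref{thm:lr} in Appendix \ref{app:clusters}.

\begin{lemma}\label{lem:clusters}
In polynomial time one can partition $V$ into \emph{clusters}, with at most $K^2A^8$ edges between different clusters, and compute a linear map $R:\rr^V \to \rr^E$ with the following property. If $d \in \rr^V$ sums to zero on every cluster, then $R(d)$ is a signed flow with net outflow $d$, and $\|R(d)\|_\infty \le \kappa\|d\|_\infty$.
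\end{lemma}

A cluster is \emph{narrow} if it contains no endpoint of $\Pi$ and has at most $A^5$ boundary edges. All other clusters, and the nodes in them, are \emph{wide}. The number of wide clusters is at most $2K+2K^2A^3 \le 4\Delta$. One round of our algorithm removes most of the branching from the wide clusters.

\begin{lemma}[One round]\label{lem:round}
In expected polynomial time, one can find a rerouting $\Pi'$ of $\Pi$ in $H$, with congestion $\Oish(1)$, such that only $\Oish(N/A)$ wide nodes have degree at least $3$ in the union of $\Pi'$.
\end{lemma}
\begin{proof}
Form a directed graph $\widehat H$ by splitting each $v \notin Z$ into an arc $v^- \to v^+$, with the incoming edges attached to $v^-$ and the outgoing edges attached to $v^+$. The nodes $v^{\pm}$ are wide if $v$ is. Each circulation of $H$ extends uniquely to $\widehat H$, and we identify the two. Extend $\ell$ by giving $v^-v^+$ the number of paths of $\Pi$ through $v$. Then $\ell$ is conserved at every node of $\widehat H$ outside $Z$.

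For a vector $y$ on the arcs, define $\Phi(y) \in \rr^E$ by
$$\Phi(y)(e) := \left(1-\frac1A\right)y(e) + \frac{\ell(e)}{A}.$$
The second term keeps a little flow on every edge, so that Lemma \ref{lem:rank} remains applicable.

\paragraph{Step 1: Reducing to a few chains.}
The polytope
$$\{\, y \in \ell+\Circ \ :\ 0 \le y \le C \text{ on every arc of } \widehat H,\quad \Phi(y) \in X \,\}$$
contains $\ell$. Let $y$ be one of its vertices, and let $F$ be the subgraph formed by the arcs with $0<y<C$. The cycle space of $F$ has dimension at most $\Delta$. Otherwise a nonzero vector of $\Circ_{\Phi(y)}$ would be supported on $F$, and $y$ would not be a vertex. Moreover, conservation modulo $C$ shows that no node outside $Z$ has degree $1$ in $F$.

Since $\sum_{v \in F} (\deg_F(v)-2) \le 2\Delta$ and $F$ has at most $\Delta$ leaves, at most $3\Delta$ nodes have degree $3$ or more in $F$. The \emph{junctions} are these nodes, the nodes of $F$ in $Z$, and one node from each component of $F$ that is a cycle. There are at most $5\Delta$ junctions. They divide $F$ into at most $6\Delta$ paths, possibly closed, which we call \emph{chains}. The arcs of a chain need not all point the same way.

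Traverse a chain, and let $\chi$ be $+1$ on its forward arcs and $-1$ on its backward arcs. By conservation, $\chi(e)y(e)$ is constant modulo $C$ along the chain. So there is an $a \in (0,C)$ such that $y=a$ on the forward arcs and $y=C-a$ on the backward arcs. For $t \in [-a,C-a]$, the values of $y+t\chi$ on the chain lie in $[0,C]$. At either end of this interval they all lie in $\{0,C\}$.

\paragraph{Step 2: Rounding the chains in pieces.}
Let $L := \lceil \kappa A^2 \rceil$, and note that $\Delta AL \le 2N/A$. On each chain, list the internal wide nodes in order. Divide the list into \emph{runs} of $AL$ consecutive nodes, leaving fewer than $AL$ nodes over. For a run $\rho=(u_1,\dots,u_{AL})$, define a vector $\xi_\rho$ by
$$\xi_\rho(e) := \chi(e)\cdot\min\left\{1,\ \frac{i}{L},\ \frac{AL-i}{L}\right\} \qquad \text{for the chain arcs $e$ between $u_i$ and $u_{i+1}$,}$$
and $\xi_\rho := 0$ elsewhere. The net outflow of $\xi_\rho$ is at most $1/L$ in absolute value at each $u_i$, and is zero at all other nodes. Different runs have disjoint node sets, and their vectors have disjoint supports.

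Give each run a variable $t_\rho$, ranging over the interval $[-a,C-a]$ of its chain, and set
$$y_t := y + \sum_\rho t_\rho\,\xi_\rho.$$
All values of $y_t$ lie in $[0,C]$. Let $d_t \in \rr^V$ be the net outflow of $y_t-y$ in $H$. At a split node $v$, this is the sum of the net outflows at $v^-$ and $v^+$. So $d_t$ is linear in $t$, vanishes on the narrow clusters, and satisfies $\|d_t\|_\infty \le 2C/L$.

We require that $d_t$ sum to zero on each wide cluster, which amounts to at most $4\Delta$ homogeneous linear equations. For such $t$, let
$$x_t := \Phi\big(y_t - R(d_t)\big).$$
Then $x_t-x_0$ is a circulation that depends linearly on $t$. Also
\begin{equation}\label{eq:correction}
\|R(d_t)\|_\infty \le \frac{2C\kappa}{L} \le \frac{2C}{A^2} \le \frac{1}{2A},
\end{equation}
and so $x_t \ge 1/(2A)$ on every edge.

The vectors $t$ that satisfy the interval constraints, the cluster equations, and $x_t \in X$ form a polytope containing $0$. Let $t$ be one of its vertices. We claim that at most $5\Delta$ of its coordinates are strictly inside their intervals. Otherwise, by counting dimensions, some nonzero $t'$ supported on these coordinates satisfies the cluster equations and has $x_{t'}-x_0 \in \Circ_{x_t}$. Then $t \pm \eta t'$ lies in the polytope for small $\eta$, a contradiction.

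\paragraph{Step 3: Sampling the new paths.}
Call a node of $\widehat H$ \emph{settled} if $y_t$ is conserved there and takes a value in $\{0,C\}$ on every incident arc. A wide node of $\widehat H$ is settled unless it is one of the following:
\begin{itemize}
\item a junction or a node of $Z$, of which there are $O(\Delta)$;
\item a leftover node of a chain, of which there are at most $6\Delta AL$;
\item one of the first $L$ or last $L$ nodes of a run, of which there are at most $4N/A$;
\item a node of a run whose variable is strictly inside its interval, of which there are at most $5\Delta AL$.
\end{itemize}
So all but $O(N/A)$ wide nodes $v \in V$ lie outside $Z$ and have both $v^-$ and $v^+$ settled. At such a node, $y_t(v^-v^+) \le C$ implies that $y_t$ is nonzero on at most one incoming edge and at most one outgoing edge. By (\ref{eq:correction}), every other edge at $v$ has $x_t(e) \le 2C/A$.

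Decompose $x_t \in X$ into a distribution over geodesics for each pair, and let $\Pi'$ consist of one independent sample from each. A node $v$ as above can have degree $3$ or more only if one of its other edges is used, which has probability at most $4C^2/A$. So the expected number of wide nodes of degree at least $3$ is $\Oish(N/A)$. Every edge has $x_t(e) \le 2C$, so every node has expected load at most $4C^2$. By Markov's inequality and a Chernoff bound, $\Pi'$ has both required properties with constant probability. We repeat the sampling until it does.
\end{proof}

\subsection{Finishing the proof of Lemma \ref{lem:tiebreak}}

Let $H$ be the union of $\Pi$, with $N$ nodes. If $N < K^2A^9$, we return $\Pi$, with one group for each node of $H$. Otherwise we compute $\Pi'$ by Lemma \ref{lem:round}, and we build a smaller graph $H'$ from the union of $\Pi'$ in two steps.
\begin{itemize}
\item Give each path its own private copy of every node that it uses in a narrow cluster, and of every edge that it uses incident to such a node.
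\item Suppress every node of degree $2$ that is not an endpoint of a path, replacing its two edges by one edge of the same total weight.
\end{itemize}
All private copies of nodes are suppressed. So every node of $H'$ is an endpoint, a wide node of degree at least $3$ in the union of $\Pi'$, or a wide node adjacent to a narrow cluster. The number of nodes of $H'$ is therefore at most
$$2K + \Oish(N/A) + K^2A^8 \le N/A^{1/2}.$$
Every path in $H'$ projects to a walk of the same length in $H$. It follows that the paths of $\Pi'$ are geodesics of $H'$, and that any rerouting of them in $H'$ projects to a rerouting of $\Pi$.

We now recurse on $H'$ and $\Pi'$, obtaining a rerouting $\Pi''$ and a collection of groups. We return the projection of $\Pi''$. We keep all groups from the recursion, and for each narrow cluster we add the group of all paths that visit it. Let $C'$ be the congestion of $\Pi'$ in $H$, and let $C''$ be the congestion of $\Pi''$ in $H'$. We verify the three properties.
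\begin{itemize}
\item A node of $H$ has at most $C'$ copies, each of which is a node of $H'$ or lies on an edge of $H'$. So the projection has congestion at most $C'C''$. The recursion has depth $O(1/\delta)$, so all congestions that arise are $\Oish(1)$.
\item A narrow cluster contains no endpoint, so every path that visits it uses one of its boundary edges. Its group thus has at most $A^5C'C''$ paths. For the same reason, every narrow cluster has at least one boundary edge, so each round adds at most $2K^2A^8$ groups. The base case contributes fewer than $K^2A^9$ groups, each of size $\Oish(1)$.
\item The paths through a node of a narrow cluster lie in the group of that cluster. The paths through a wide node all pass through a common node of $H'$, so they lie in a group from the recursion. \qed
\end{itemize}

\appendix

\section{Proof of Lemma \ref{lem:clusters}}\label{app:clusters}

Start with the single cluster $V$. Apply Theorem \ref{thm:lr} to the undirected subgraph induced by a cluster. If it returns a set $S$, split the cluster into $S$ and the rest, and continue on both parts. Charge the cut edges equally to the nodes of $S$. A node is charged at most $\log_2 N$ times, since its cluster shrinks by at least half each time. So the number of edges between the final clusters is
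$$O\left(\frac{N\log^2 n}{\kappa}\right) = O(K^2A^7\log^2 n) \le K^2A^8.$$

Each final cluster $U$ comes with a flow that sends $1/|U|$ units between every ordered pair of its nodes. For $v \in U$, let $\phi_v \in \rr^E$ be the part of this flow that starts at $v$, signed according to the orientation of $H$. Its net outflow is $\mathbf{1}_v - \mathbf{1}_U/|U|$. Also $\sum_{v \in V} |\phi_v(e)| \le \kappa$ for every edge $e$, since the flows of different clusters use disjoint sets of edges. Define
$$R(d) := \sum_{v \in V} d(v)\,\phi_v.$$
Then $\|R(d)\|_\infty \le \kappa\|d\|_\infty$. If $d$ sums to zero on every cluster, the terms $\mathbf{1}_U/|U|$ cancel, and the net outflow of $R(d)$ is $d$. \qed

\end{document}
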